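\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\TWJ}{\mathbf{TWJ}^{+}}
\newcommand{\val}[1]{\|#1\|}
\newcommand{\sq}{\sqsubseteq}

\begin{document}

\title{On the number of variables in undecidable fragments of relevant logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the 1-variable fragments of the relevant logics $\mathbf T$, $\mathbf E$ and $\mathbf R$ are undecidable, even without negation and constants. This answers a question of Urquhart, who proved undecidability for 4 variables. The variable-free fragment of $\mathbf R$ is decidable, so the bound cannot be lowered. We also show that a single substitution embeds the whole of $\mathbf R$ faithfully into its 1-variable fragment.
\end{abstract}

\section{Introduction}

The principal relevant logics are among the few undecidable propositional logics that were not designed to be undecidable. One would like to know how simple their formulas can be made before the decision problem becomes solvable. The most direct measure of simplicity is the number of variables.

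In 1984, Urquhart~\cite{U84} proved that the logics $\mathbf T$ of ticket entailment, $\mathbf E$ of entailment and $\mathbf R$ of relevant implication are undecidable, and so is the stronger logic $\mathbf{KR}$. In 1985, Slaney~\cite{Sl} showed that $\mathbf R$ with the Ackermann constants has exactly 3088 non-equivalent variable-free formulas, so this fragment is decidable. In 2007, Urquhart~\cite{U07} proved that 4 variables suffice for undecidability and left open the cases of 1, 2 and 3 variables. In 2024 and 2026, Knudstorp~\cite{K24,K26} found a new proof of undecidability by tilings. It applies to every positive logic between a weak system $\TWJ$ and the semilattice logic $\mathbf S$. As far as we know, Urquhart's three cases have remained open.

We settle all three: one variable suffices. For $\mathbf T$, $\mathbf E$ and $\mathbf R$, and for every logic in Knudstorp's interval, the connectives $\to$, $\wedge$, $\vee$ are enough.

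The method comes from Bokov's 3-variable undecidable superintuitionistic calculus~\cite{B}. He simulates a Minsky machine with ladders of formulas, each rung being built from the preceding ones. He saves variables by storing two counters in the same variables and reading each under its own guard formula. We store two sets in one variable under two guards. From these two sets we build a ladder whose rungs address infinitely many variables. Bokov's formulas cannot be reused as they stand, since they depend on weakening, and the guards must now be defined from the very variable that they decode. Earlier reductions of the number of variables include those of Halpern~\cite{H} for modal logics and Rybakov~\cite{Ry} for intuitionistic logic.

Section 2 fixes the logics and their semantics. Section 3 contains the two main theorems and their proofs. Section 4 lists some questions that remain.

\section{Definitions}

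\emph{Formulas} are built from variables $p_1,p_2,\dots$ by $\to$, $\wedge$, $\vee$ and $\neg$. There are no constants. A formula is \emph{positive} if it does not contain $\neg$. We fix one variable $p$ and call a formula containing no other variable a \emph{1-variable formula}. We write $A\circ B$ for $\neg(A\to\neg B)$. A \emph{logic} is a set of formulas closed under substitution. A \emph{positive logic} is a set of positive formulas closed under positive substitutions.

The positive logic $\TWJ$ has the rules of modus ponens and adjunction (from $A$ and $B$ infer $A\wedge B$) and the following axioms:
\begin{center}
\begin{tabular}{ll}
$A\to A$ & $A\wedge(B\vee C)\to(A\wedge B)\vee(A\wedge C)$\\
$A\wedge B\to A,\ \ A\wedge B\to B$ & $(A\to B)\wedge(A\to C)\to(A\to B\wedge C)$\\
$A\to A\vee B,\ \ B\to A\vee B$ & $(A\to C)\wedge(B\to C)\to(A\vee B\to C)$\\[2mm]
(prefixing) & $(B\to C)\to((A\to B)\to(A\to C))$\\
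(suffixing) & $(A\to B)\to((B\to C)\to(A\to C))$\\
(syllogism) & $(A\to B)\wedge(B\to C)\to(A\to C)$
\end{tabular}
\end{center}
Adding $(A\to(A\to B))\to(A\to B)$ and $A\to((A\to B)\to B)$ gives $\mathbf R^+$. The logic $\mathbf R$ has in addition $(A\to\neg B)\to(B\to\neg A)$ and $\neg\neg A\to A$. The logic $\mathbf{KR}$ is $\mathbf R$ with $A\wedge\neg A\to B$. About $\mathbf T$ and $\mathbf E$ we need only that $\TWJ\subseteq\mathbf T\subseteq\mathbf E\subseteq\mathbf R$; see~\cite{ABD}.

A \emph{frame} is a tuple $\mathfrak F=\langle W,\le,N,\cdot\rangle$, where $\le$ is a preorder on $W$, $N$ is an upset, and $x\cdot y$ is a subset of $W$ for all $x,y\in W$. Products of subsets are formed by taking unions. We require that
\begin{enumerate}
\item if $z\in x\cdot y$, $x'\le x$, $y'\le y$ and $z\le z'$, then $z'\in x'\cdot y'$;
\item $N\cdot x=\{y\mid x\le y\}$;
\item $x\cdot y=y\cdot x$, \ $(x\cdot y)\cdot z=x\cdot(y\cdot z)$ and $x\in x\cdot x$.
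\end{enumerate}
A \emph{starred frame} also has an involution ${}^*$ such that $z\in x\cdot y$ implies $y^*\in x\cdot z^*$. It is \emph{symmetric} if ${}^*$ is the identity. Each of these classes is closed under direct products, with all the structure defined componentwise.

For upsets $X$ and $Y$ put $X\to Y=\{w\mid w\cdot X\subseteq Y\}$. We shall often use the equalities
\[
N\to X=X,\qquad \emptyset\to X=X\to W=W,\qquad W\to\emptyset=\emptyset .
\]
A \emph{model} assigns an upset $\val{p_i}$ to each variable. The assignment extends to positive formulas by $\to$, $\cap$ and $\cup$. On a starred frame we put $\val{\neg A}=\{w\mid w^*\notin\val A\}$, and then $\val{A\circ B}=\val A\cdot\val B$. A model \emph{refutes} $A$ if $N\not\subseteq\val A$. A formula is \emph{valid} in a frame if no model on the frame refutes it.

\begin{theorem}[Routley and Meyer; see~\cite{RM,RPMB,ABD}]\label{T:RM}
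A positive formula belongs to $\mathbf R^+$ iff it is valid in all frames. A formula belongs to $\mathbf R$ (to $\mathbf{KR}$) iff it is valid in all starred (symmetric) frames. The positive formulas in $\mathbf R$ are exactly those in $\mathbf R^+$.
\end{theorem}

A join-semilattice with least element $0$ is a frame if we take equality for $\le$ and put $N=\{0\}$, $x\cdot y=\{x\vee y\}$. The \emph{semilattice logic} $\mathbf S$ consists of the positive formulas valid in all such frames. Thus $\mathbf R^+\subseteq\mathbf S$.

Let $\Lambda$ be a semilattice frame. An upset $Y$ of $\mathfrak F\times\Lambda$ is the same thing as a family of upsets $Y_a=\{w\mid (w,a)\in Y\}$, $a\in\Lambda$, which we call its \emph{fibres}. Unions and intersections are computed fibrewise, and
\begin{equation}\label{E:fibre}
(Y\to Z)_a=\bigcap_{b\in\Lambda}\,(Y_b\to Z_{a\vee b}).
\end{equation}

\section{Main result}

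We prove two theorems.

\begin{theorem}\label{T:main}
The positive 1-variable fragments of $\mathbf T$, $\mathbf E$, $\mathbf R$ and $\mathbf S$ are undecidable, and so is the 1-variable fragment of $\mathbf{KR}$. More generally:
\begin{enumerate}
\item if $\TWJ\subseteq L$ and all positive formulas in $L$ belong to $\mathbf S$, then the set of positive 1-variable formulas in $L$ is $\Sigma_1^0$-hard;
\item if $L$ is a logic with $\TWJ\subseteq L\subseteq\mathbf{KR}$, then the set of 1-variable formulas in $L$ is $\Sigma_1^0$-hard.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:embed}
There are computable substitutions $\sigma$ and $\tau$ sending every variable to a 1-variable formula, with $\sigma$ positive, such that
\begin{align*}
A\in L&\iff\sigma A\in L &&\text{for positive $A$ and } L\in\{\mathbf R^+,\mathbf S\},\\
A\in L&\iff\tau A\in L &&\text{for all $A$ and } L\in\{\mathbf R,\mathbf{KR}\}.
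\end{align*}
\end{theorem}

We first encode a Minsky machine by a positive formula with many variables. The formula is derivable in $\TWJ$ if the machine halts, and otherwise it is refuted both on a semilattice frame and on a symmetric frame. This part is a variant of Knudstorp's argument~\cite{K26}, from which we take the ideas of obtaining a grid from prefixing and suffixing and of using finite sets as points. We give it in full because we need both refutations. Then we construct the key formulas, which define $\sigma$ and $\tau$, and combine the two parts.

\subsection{Minsky machines}

A \emph{Minsky machine} $\mathcal M$ has two counters and finitely many states, including an initial state $s_0$ and a halting state $s_h$. Each state $s\ne s_h$ has one instruction, of one of the following forms, where $r\in\{1,2\}$:
\begin{itemize}
\item $s\mapsto(r,+,t)$: increase counter $r$ and go to $t$;
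\item $s\mapsto(r,-,t,u)$: if counter $r$ is positive, decrease it and go to $t$; otherwise go to $u$.
\end{itemize}
The machine \emph{halts} if it reaches the state $s_h$ from the configuration $\langle s_0,0,0\rangle$.

\begin{theorem}[Minsky~\cite{Mi}]\label{T:Minsky}
The set of halting Minsky machines is $\Sigma_1^0$-complete.
\end{theorem}

We restate halting in terms of colourings. A pair $(S,S')$ of sets of states is \emph{$r$-closed} if $s\in S$ implies $t\in S'$ for every instruction $s\mapsto(r,+,t)$, and $s\in S'$ implies $t\in S$ for every instruction $s\mapsto(r,-,t,u)$.

A \emph{colour} is a tuple $c=(i,j,\kappa,\lambda,S,S^-)$, where $i,j\in\mathbb Z_2$, $\kappa\in\{0,1,2\}$, $\lambda\in\{0,1\}$, and $S,S^-$ are sets of states such that
\begin{itemize}
\item $s_h\notin S$;
\item if $\kappa=0$, then $s\in S$ implies $u\in S$ for every instruction $s\mapsto(1,-,t,u)$;
\item if $\lambda=0$, then $s\in S$ implies $u\in S$ for every instruction $s\mapsto(2,-,t,u)$.
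\end{itemize}
We call $(i,j)$ the \emph{parity} of $c$. The colour is \emph{initial} if $i=j=\kappa=\lambda=0$ and $s_0\in S$. Marking the components of $c'$ by primes, we write
\begin{itemize}
\item $c\prec_1c'$ if $(i',j')=(i+1,j)$, $\kappa'=\min(\kappa+1,2)$, $\lambda'=\lambda$, $S'^-=S$, and $(S,S')$ is 1-closed;
\item $c\prec_2c'$ if $(i',j')=(i,j+1)$, $\kappa=1$ implies $\kappa'=0$, and $(S^-,S')$ is 2-closed.
\end{itemize}
A \emph{colouring} assigns a colour $c(k,l)$ to all $k,l\ge0$ so that $c(0,0)$ is initial and
\[
c(k,l)\prec_1c(k+1,l)\prec_2c(k,l+1)\qquad\text{for all }k,l\ge0 .
\]
In any colouring, $c(k,l)$ has parity $(k+l,l)$ modulo 2 and has $\kappa=\min(k,2)$. Also $\lambda=0$ when $l=0$. This follows by induction, first along $(0,0),(1,0),(0,1),(1,1),\dots$ and then along each row.

\begin{lemma}\label{L:colouring}
A colouring exists iff $\mathcal M$ does not halt.
\end{lemma}
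\begin{proof}
Suppose that $\mathcal M$ does not halt. Let $S(k,l)$ be the set of states $s$ for which $\langle s,k,l\rangle$ is reachable, and let $S(-1,l)=\emptyset$. Then
\[
c(k,l)=\bigl(k+l,\ l,\ \min(k,2),\ \min(l,1),\ S(k,l),\ S(k-1,l)\bigr)
\]
is a colouring.

Conversely, let $S(k,l)$ be the fifth component of $c(k,l)$ in some colouring. The pair $(S(k,l),S(k+1,l))$ is 1-closed, and the pair $(S(k,l),S(k,l+1))$ is 2-closed. The conditions on colours take care of the zero branches. By induction on the run, $s\in S(k,l)$ for every reachable $\langle s,k,l\rangle$. Hence $s_h$ is not reached.
\end{proof}

\subsection{Encoding of the Minsky machine}

Regard each colour as a variable, and take further variables $f$ and $h_i,v_i,d_i,e_i$ for $i\in\mathbb Z_2$. For a colour $c$ of parity $(i,j)$ put
\[
c^{1}=d_{i+1}\vee\bigvee_{c\prec_1c'}c',\qquad
c^{2}=e_{j+1}\vee\bigvee_{c\prec_2c'}c',
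\]
omitting empty disjunctions. Let $H$ be the conjunction of the following formulas.

\medskip\noindent\emph{Group (0):} $x\to x$ for each of the above variables $x$.

\medskip\noindent\emph{Group (1):} for all $i,j\in\mathbb Z_2$ and all colours $c\ne c'$,
\[
f\to d_i\wedge e_j,\qquad v_j\to(d_i\to d_i),\qquad c\wedge c'\to f .
\]
\emph{Group (2):} for each colour $c$, of parity $(i,j)$,
\[
c\wedge(d_i\vee e_j)\to f,\qquad c\to(h_i\to c^1),\qquad c\wedge(h_i\to d_{i+1})\to f .
\]
\emph{Group (3):} for each colour $c$ with $\kappa\ge1$, of parity $(i,j)$,
\[
c\to(v_j\to c^2),\qquad v_j\to(c\to c^2),\qquad c\wedge(v_j\to e_{j+1})\to f .
\]
Let $\mathit{In}$ be the disjunction of $f$ and all initial colours. The \emph{code} of $\mathcal M$ is
\[
\Phi_{\mathcal M}=H\to(\mathit{In}\to f).
\]

In the rest of this subsection, all formulas are positive and contain only variables of $H$. Write $A\sq B$ if $\TWJ\vdash H\to(A\to B)$. In particular, $A\sq B$ for each conjunct $A\to B$ of $H$.

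\begin{lemma}\label{L:lattice}
The relation $\sq$ is a preorder, and $\TWJ\vdash A\to B$ implies $A\sq B$. Modulo $\sq$, the formulas form a distributive lattice under $\wedge$ and $\vee$, on which $\to$ is antitone in the first argument and monotone in the second.
\end{lemma}
\begin{proof}
The formulas $X$ with $\TWJ\vdash H\to X$ are closed under conjunction and under derivable implications. So syllogism makes $\sq$ transitive. In the same way, $A\sq B$ and $A\sq C$ give $A\sq B\wedge C$, and dually for $\vee$. Prefixing and suffixing give the monotonicity of $\to$. They also show that $A\sq B$ implies $A'\sq B'$ whenever $A'\to A$ and $B\to B'$ are derivable. With these facts, $A\sq A$ follows by induction on $A$, starting from Group (0). Hence $A\sq B$ for every derivable $A\to B$. This includes the remaining lattice laws and distributivity.
\end{proof}

Filters and ideals are taken with respect to $\sq$, and may be empty or improper. A filter is \emph{prime} if it contains $A$ or $B$ whenever it contains $A\vee B$. A filter disjoint from an ideal extends to a prime filter disjoint from that ideal. For prime filters $x,y$ and a formula $A$, write
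\begin{align*}
x\Rightarrow_Ay&\quad\text{if $(A\to B)\in x$ implies $B\in y$, for all $B$;}\\
x\leadsto_Ay&\quad\text{if $B\in x$ and $A\sq B\to C$ imply $C\in y$, for all $B,C$.}
\end{align*}
The set $\{B\mid(A\to B)\in x\}$ is a filter. Therefore, if $(A\to B)\notin x$, then $x\Rightarrow_Ay$ for some $y$ that omits $B$.

\begin{lemma}\label{L:square}
Suppose that $x\Rightarrow_Vy$ or $x\leadsto_Vy$, and that $y\Rightarrow_Kz$. Then $x\Rightarrow_Ky'\leadsto_Vz$ for some prime filter $y'$.
\end{lemma}
\begin{proof}
Consider the filter $U=\{B\mid(K\to B)\in x\}$ and the set
\[
J=\{B\mid V\sq B\to C\text{ for some }C\notin z\}.
\]
The set $J$ is an ideal, because $z$ is prime and
\[
(B\to C)\wedge(B'\to C')\sq B\vee B'\to C\vee C'.
\]
Suppose that $(K\to B)\in x$ and $V\sq B\to C$. By suffixing and by prefixing, respectively,
\[
K\to B\sq V\to(K\to C),\qquad V\sq(K\to B)\to(K\to C).
\]
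If $x\Rightarrow_Vy$, the first inequality gives $(K\to C)\in y$. If $x\leadsto_Vy$, the second does. So $C\in z$. Thus $U\cap J=\emptyset$, and any prime filter $y'\supseteq U$ disjoint from $J$ is as required.
\end{proof}

\begin{lemma}\label{L:derivable}
If $\mathcal M$ halts, then $\TWJ\vdash\Phi_{\mathcal M}$.
\end{lemma}
\begin{proof}
Suppose that $\mathit{In}\not\sq f$. We construct a colouring, contrary to Lemma~\ref{L:colouring}.

Call a prime filter \emph{good} if it contains a colour and omits $f$. By Groups (1) and (2), a good filter $x$ contains exactly one colour $c(x)$. If this colour has parity $(i,j)$, then $x$ omits $d_i$ and $e_j$. For such an $x$, Groups (1)--(3) give two facts.
\begin{enumerate}
\item[(a)] If $x\Rightarrow_{h_i}y$ and $d_{i+1}\notin y$, then $y$ is good and $c(x)\prec_1c(y)$. Such a $y$ exists, since $(h_i\to d_{i+1})\notin x$.
\item[(b)] Let $c(x)$ have $\kappa\ge1$. If $x\Rightarrow_{v_j}y$ or $x\leadsto_{v_j}y$, and $e_{j+1}\notin y$, then $y$ is good and $c(x)\prec_2c(y)$. Such a $y$ exists, since $(v_j\to e_{j+1})\notin x$.
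\end{enumerate}
We choose good filters $x_{k,l}$ so that $x_{k,l},x_{k+1,l}$ are related as in (a), and $x_{k+1,l},x_{k,l+1}$ are related as in (b).

\textbf{Induction base.} Let $x_{0,0}$ be a prime filter containing $\mathit{In}$ and omitting $f$. It is good and its colour is initial. Applying (a) and (b) alternately, we obtain $x_{1,0},x_{0,1},x_{1,1},x_{0,2},\dots$. Here (b) is applicable because $c\prec_1c'$ implies $\kappa'\ge1$.

\textbf{Induction step.} Suppose that the filters with first index at most $k+1$ have been chosen. Fix $l$ and put $x=x_{k+1,l}$, $y=x_{k,l+1}$, $z=x_{k+1,l+1}$. If $c(x)$ has parity $(i,j)$, then $c(y)$ has parity $(i,j+1)$ and $c(z)$ has parity $(i+1,j+1)$. By Lemma~\ref{L:square} there is $y'$ with
\[
x\Rightarrow_{h_i}y'\leadsto_{v_j}z .
\]
Since $d_{i+1}\notin z$ and $v_j\sq d_{i+1}\to d_{i+1}$, we have $d_{i+1}\notin y'$. So (a) applies to $x,y'$. The colour $c(y')$ has parity $(i+1,j)$ and $\kappa\ge1$. Since $e_{j+1}\notin z$, fact (b) applies to $y',z$. Put $x_{k+2,l}=y'$.

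The colours $c(x_{k,l})$ form a colouring.
\end{proof}

\subsection{Models refuting the codes of non-halting machines}

Let $W$ be the family of finite subsets of $\{\xi_0,\xi_1,\dots\}\cup\{\eta_0,\eta_1,\dots\}$. Take equality for $\le$, and let $N=\{\emptyset\}$. We consider two products on $W$:
\[
a\cdot b=\{a\cup b\}\qquad\text{and}\qquad a\cdot b=\{z\mid a\mathbin{\triangle}b\subseteq z\subseteq a\cup b\}.
\]
The first gives a semilattice frame. The second gives a symmetric frame: the frame conditions can be checked one element at a time, and $z\in a\cdot b$ says that no element lies in exactly one of $a,b,z$.

\begin{lemma}\label{L:refutable}
If $\mathcal M$ does not halt, then $\Phi_{\mathcal M}$ is refuted on each of these two frames.
\end{lemma}
\begin{proof}
Fix a colouring and put
\[
g(k,l)=\{\xi_m\mid m<k+l\}\cup\{\eta_m\mid m<l\}.
\]
Define a model as follows.
\begin{itemize}
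\item A colour $c$ is true at the points $g(k,l)$ with $c(k,l)=c$, and $f$ is true nowhere.
\item $h_i$ is true at the points $\{\xi_m\}$ with $m\equiv i\pmod 2$.
\item $d_i$ is true at $a$ unless the $\xi$-part of $a$ is $\{\xi_0,\dots,\xi_{m-1}\}$ for some $m\ge0$ with $m\equiv i\pmod2$.
\item $v_j$ and $e_j$ are defined like $h_j$ and $d_j$, with $\eta$ in place of $\xi$.
\end{itemize}
An implication $A\to B$ is true at $\emptyset$ iff $\val A\subseteq\val B$. This inclusion is clear for Groups (0) and (1), since multiplication by $\{\eta_m\}$ does not change the $\xi$-part. It is also clear for the first formula of Group (2).

Let $c=c(k,l)$ have parity $(i,j)$, and let $z\in g(k,l)\cdot\{\xi_m\}$ with $m\equiv i$. Then $z$ differs from $g(k,l)$ at most in $\xi_m$. If $d_{i+1}$ is false at $z$, then either $\xi_{k+l}$ was added or $\xi_{k+l-1}$ was removed. The latter is impossible, as $m\equiv k+l$. So $z=g(k+1,l)$, and $c^1$ is true at $z$ in every case. Moreover, $g(k+1,l)\in g(k,l)\cdot\{\xi_{k+l}\}$, so $h_i\to d_{i+1}$ is false at $g(k,l)$. This proves the other two inclusions of Group (2).

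If $c$ has $\kappa\ge1$, then $k\ge1$ and $g(k,l)\cup\{\eta_l\}=g(k-1,l+1)$. The same argument, together with commutativity, proves the inclusions of Group (3).

Thus $H$ is true at $\emptyset$. But $\mathit{In}$ is true at $g(0,0)=\emptyset$ and $f$ is not. So $\mathit{In}\to f$ is false at $\emptyset$, and therefore $\Phi_{\mathcal M}$ is false there.
\end{proof}

\subsection{Key formulas without negation}

We define $\sigma$ in two stages. Let $q_0,q_1$ be two variables, and read the index of $q$ modulo 2. The first stage is a ladder:
\begin{align*}
E_0&=q_0\wedge q_1,& E_{j+1}&=q_{j+1}\wedge(E_j\to q_j)&&(j\ge0),\\
D_j&=E_j\to(E_{j+2}\to q_j)\quad(j\ge2),& K_i&=D_{2i}\wedge D_{2i+1}&&(i\ge1).
\end{align*}
The second stage stores both $q_0$ and $q_1$ in $p$, under guards $C_0$ and $C_1$:
\begin{gather*}
I=p\to p,\qquad O=p\to I,\qquad C_0=(p\wedge I)\to O,\qquad C_1=C_0\to O,\\
Q_0=((I\wedge C_0)\to p)\vee C_0\vee C_1,\qquad Q_1=((I\wedge C_1)\to p)\vee C_0\vee C_1 .
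\end{gather*}
Let $\sigma p_i$ be the result of substituting $Q_0,Q_1$ for $q_0,q_1$ in $K_i$. Its length is linear in $i$.

Call a model \emph{full} if all products $x\cdot y$, and the truth sets of all positive formulas, are nonempty.

\begin{lemma}\label{L:full}
A positive formula refuted in a model is refuted in a full model. If the first model is on a semilattice frame, so is the second.
\end{lemma}
\begin{proof}
Add a new point $\infty$ with $x\cdot\infty=\infty\cdot x=\{\infty\}$ for all $x$, and make every variable true at it. For a semilattice this just adds a top element. For other frames, also make $\infty$ the greatest point under $\le$, and add it to $N$ and to all products. In both cases we get a frame. By induction, the new truth set of a positive formula is the old one together with $\infty$.
\end{proof}

Fix a full model on a frame $\mathfrak F=\langle W,\le,N,\cdot\rangle$, and put $X_i=\val{p_i}$. Let $\mathfrak Z$ be the semilattice of finite subsets of $\mathbb N$ under union, and let $\mathfrak F'=\mathfrak F\times\mathfrak Z$. Its set of points is denoted by $W'$, and $N'=N\times\{\emptyset\}$. We define upsets $P_0,P_1$ of $\mathfrak F'$ by listing their nonempty fibres, again reading the index of $P$ modulo 2:
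\begin{align*}
(P_j)_{\{j\}}=(P_j)_{\{j,j+1\}}&=N &&(j\ge0),\\
(P_j)_{\{j,j+2\}}&=X_{\lfloor j/2\rfloor} &&(j\ge2),\\
(P_1)_{\{0\}}=(P_1)_{\{0,2\}}&=N .
\end{align*}
A set $U\in\mathfrak Z$ is a \emph{label} of $P_j$ if $(P_j)_U\ne\emptyset$. Every label has one or two elements.

\begin{lemma}\label{L:ladder}
If $q_0,q_1$ are interpreted in $\mathfrak F'$ as $P_0,P_1$, then $\val{K_i}=X_i\times\{\emptyset\}$ for all $i\ge1$.
\end{lemma}
\begin{proof}
Write $[j]$ for the upset whose fibre at $\{j\}$ is $N$ and whose other fibres are empty. By~\eqref{E:fibre},
\[
([j]\to Y)_U=Y_{U\cup\{j\}}.
\]
The only common label of $P_0$ and $P_1$ is $\{0\}$, so $\val{E_0}=[0]$.

The labels of $P_0$ that contain $0$ are $\{0\}$ and $\{0,1\}$. Their subsets that are labels of $P_1$ are $\{0\}$ and $\{1\}$. Hence $\val{E_1}=[0]\cup[1]$.

It follows that
\[
\val{E_2}_U=(P_0)_U\cap(P_1)_{U\cup\{0\}}\cap(P_1)_{U\cup\{1\}}.
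\]
The labels of $P_1$ that contain $1$ are $\{1\}$ and $\{1,2\}$. Their only subset that is a label of $P_0$ is $\{2\}$. For $U=\{2\}$ all three fibres are $N$, so $\val{E_2}=[2]$.

Suppose that $\val{E_j}=[j]$, where $j\ge2$. Then
\[
\val{E_{j+1}}_U=(P_{j+1})_U\cap(P_j)_{U\cup\{j\}}.
\]
The labels of $P_j$ that contain $j$ are $\{j\}$, $\{j,j+1\}$, $\{j,j+2\}$ and, if $j\ge4$, $\{j-2,j\}$. Their only subset that is a label of $P_{j+1}$ is $\{j+1\}$, and for this $U$ both fibres are $N$. Hence $\val{E_j}=[j]$ for all $j\ge2$.

Consequently $\val{D_j}_U=(P_j)_{U\cup\{j,j+2\}}$. This is $X_{\lfloor j/2\rfloor}$ if $U\subseteq\{j,j+2\}$, and is empty otherwise. The sets $\{2i,2i+2\}$ and $\{2i+1,2i+3\}$ are disjoint, which gives the value of $K_i$.
\end{proof}

Put $P^+=P_1\cup N'$. The next lemma makes the guards independent of the sets $X_i$.

\begin{lemma}\label{L:rigid}
We have $P_0\cap N'=P_1\cap N'=\emptyset$. If $P$ is any of $P_0,P_1,P^+$, then $P\to P=N'$ and $P\to N'=\emptyset$.
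\end{lemma}
\begin{proof}
The first claim holds because $\emptyset$ is not a label. For the second, note that $P_{\{j\}}=P_{\{j,j+1\}}=N$ for arbitrarily large $j$, and that all fibres of $P$ at sets of three or more elements are empty. Given $U$, take such a $j$ larger than all elements of $U$. By~\eqref{E:fibre},
\[
(P\to P)_U\subseteq P_{U\cup\{j\}}\cap P_{U\cup\{j,j+1\}},\qquad
(P\to N')_U\subseteq N'_{U\cup\{j\}}=\emptyset .
\]
The intersection is $N$ if $U=\emptyset$, and is empty otherwise. So $P\to P\subseteq N'$. The reverse inclusion holds in every frame.
\end{proof}

Let $\mathfrak P=\{0,\alpha,\beta,\gamma,1\}$ be the pentagon semilattice, in which $0<\alpha<1$ and $0<\beta<\gamma<1$. In $\mathfrak F'\times\mathfrak P$ we consider only upsets whose fibre at $1$ is $W'$, and write them as $Y=(Y_0,Y_\alpha,Y_\beta,Y_\gamma)$. They are closed under $\cap$, $\cup$ and $\to$, and~\eqref{E:fibre} becomes
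\begin{equation}\label{E:pentagon}
\begin{aligned}
(Y\to Z)_0&=(Y_0\to Z_0)\cap(Y_\alpha\to Z_\alpha)\cap(Y_\beta\to Z_\beta)\cap(Y_\gamma\to Z_\gamma),\\
(Y\to Z)_\alpha&=(Y_0\cup Y_\alpha)\to Z_\alpha,\\
(Y\to Z)_\beta&=((Y_0\cup Y_\beta)\to Z_\beta)\cap(Y_\gamma\to Z_\gamma),\\
(Y\to Z)_\gamma&=(Y_0\cup Y_\beta\cup Y_\gamma)\to Z_\gamma .
\end{aligned}
\end{equation}

\begin{lemma}\label{L:guards}
If $\val p=(\emptyset,P_0,P_1,P^+)$, then
\[
\val{Q_0}=(P_0,W',W',W'),\qquad \val{Q_1}=(P_1,W',W',W').
\]
\end{lemma}
\begin{proof}
Lemma~\ref{L:rigid} and~\eqref{E:pentagon} give the following values, one row after another.
\[
\begin{array}{c|cccc}
 &0&\alpha&\beta&\gamma\\ \hline
I&N'&N'&N'&N'\\
O&\emptyset&\emptyset&\emptyset&\emptyset\\
p\wedge I&\emptyset&\emptyset&\emptyset&N'\\
C_0&\emptyset&W'&\emptyset&\emptyset\\
C_1&\emptyset&\emptyset&W'&W'\\
I\wedge C_0&\emptyset&N'&\emptyset&\emptyset\\
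I\wedge C_1&\emptyset&\emptyset&N'&N'
\end{array}
\]
The fibre of $(I\wedge C_0)\to p$ at $0$ is $N'\to P_0=P_0$. The fibre of $(I\wedge C_1)\to p$ at $0$ is $(N'\to P_1)\cap(N'\to P^+)=P_1$. Finally, $\val{C_0\vee C_1}=(\emptyset,W',W',W')$.
\end{proof}

\begin{lemma}\label{L:sigma}
If a positive formula $A$ is refuted on a frame (on a semilattice frame), then $\sigma A$ is refuted on a frame (on a semilattice frame).
\end{lemma}
\begin{proof}
By Lemma~\ref{L:full}, we may assume that $A$ is refuted in a full model on $\mathfrak F$. Define $\val p$ in $\mathfrak F'\times\mathfrak P$ as in Lemma~\ref{L:guards}.

The map $X\mapsto X\times\{\emptyset\}$ from truth sets in $\mathfrak F$ to upsets of $\mathfrak F'$ commutes with $\cap$, $\cup$ and $\to$. For $\to$ this follows from~\eqref{E:fibre}, because $X\to\emptyset=\emptyset$ for every truth set $X$ of a full model. The map $Y\mapsto(Y,W',W',W')$ commutes with the same operations by~\eqref{E:pentagon}. So Lemmas~\ref{L:ladder} and~\ref{L:guards} give
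\[
\val{\sigma A}=(\val A\times\{\emptyset\},\,W',\,W',\,W').
\]
If $n\in N\setminus\val A$, then $\sigma A$ is false at $(n,\emptyset,0)$, which lies in the set $N$ of the product frame. If $\mathfrak F$ is a semilattice frame, so is $\mathfrak F\times\mathfrak Z\times\mathfrak P$.
\end{proof}

\subsection{Key formulas with negation}

With negation, a single ladder is enough, and its rungs serve as guards. Put
\begin{gather*}
L_0=\neg(p\circ p),\qquad L_{j+1}=(p\circ p)\wedge\neg(L_j\circ L_j)\quad(j\ge0),\\
\tau p_i=(p\wedge L_{i+2})\circ\bigl((p\wedge L_1)\circ(p\wedge L_1)\bigr)\quad(i\ge1).
\end{gather*}

Let $T=\{0,\omega,b,a_0,a_1,a_2,\dots\}$ and $D=\{b,a_1,a_2,\dots\}$. We specify which unordered triples of points, with repetitions, are \emph{allowed}. A triple $(0,x,y)$ is allowed iff $x=y$. A triple of nonzero points is allowed unless it has one of the forms
\[
(a_j,a_j,a_{j+1})\quad(j\ge0),\qquad\qquad(x,y,a_0)\quad(x,y\in D).
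\]
Let $x\cdot y$ be the set of all $z$ such that $(x,y,z)$ is allowed. Let $\mathfrak T=\langle T,=,\{0\},\cdot\rangle$. The point $\omega$ plays the part of a flexible atom, a device from the theory of relation algebras~\cite{Ma}.

\begin{lemma}\label{L:tags}
$\mathfrak T$ is a symmetric frame. In it, $b\cdot b=D\cdot D=T\setminus\{a_0\}$ and
\[
(a_j\cdot a_j)\setminus\{a_0\}=T\setminus\{a_0,a_{j+1}\}\quad(j\ge0),\qquad
a_{i+2}\cdot(a_1\cdot a_1)=T\quad(i\ge1).
\]
\end{lemma}
\begin{proof}
Of the frame conditions, only associativity needs checking. By commutativity it suffices to prove one inclusion. Suppose that $(x,y,v)$ and $(v,z,w)$ are allowed. We need $v'$ such that $(y,z,v')$ and $(x,v',w)$ are allowed. If $x,y,z,w$ are all nonzero, take $v'=\omega$. If $x=0$, $y=0$, $z=0$ or $w=0$, take $v'=w$, $z$, $y$ or $x$, respectively.

The values of $b\cdot b$, $D\cdot D$ and $a_j\cdot a_j$ are read off from the list of excluded triples. The set $a_1\cdot a_1$ contains $\omega$ and $a_{i+2}$. Since $a_{i+2}\cdot\omega=T\setminus\{0\}$ and $0\in a_{i+2}\cdot a_{i+2}$, the last equality follows.
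\end{proof}

\begin{lemma}\label{L:tau}
If a formula $A$ is refuted on a starred (symmetric) frame, then $\tau A$ is refuted on a starred (symmetric) frame.
\end{lemma}
\begin{proof}
Let $A$ be refuted in a model on $\mathfrak F$, and put $X_i=\val{p_i}$. In $\mathfrak F\times\mathfrak T$ put
\[
\val p=(W\times\{b\})\ \cup\ (N\times\{a_1\})\ \cup\ \bigcup_{i\ge1}(X_i\times\{a_{i+2}\}).
\]
This set lies between $W\times\{b\}$ and $W\times D$. Since $W\cdot W=W$, Lemma~\ref{L:tags} gives
\[
\val{p\circ p}=W\times(T\setminus\{a_0\}).
\]
On sets of the form $W\times S$, negation is complementation of $S$. So induction on $j$, using Lemma~\ref{L:tags}, gives $\val{L_j}=W\times\{a_j\}$. Therefore
\[
\val{\tau p_i}=(X_i\cdot(N\cdot N))\times(a_{i+2}\cdot(a_1\cdot a_1))=X_i\times T .
\]
The map $X\mapsto X\times T$ commutes with $\cap$, $\cup$ and negation. It also commutes with $\to$, because $x\cdot T\ne\emptyset$ for every $x\in T$. Hence $\val{\tau A}=\val A\times T$. If $n\in N\setminus\val A$, then $\tau A$ is false at $(n,0)$. The frame $\mathfrak F\times\mathfrak T$ is starred, and it is symmetric if $\mathfrak F$ is.
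\end{proof}

\subsection{Reduction of the halting problem}

\begin{proof}[Proof of Theorem~\ref{T:embed}]
The implications from left to right hold by closure under substitution. The converse implications follow from Lemmas~\ref{L:sigma} and~\ref{L:tau}, by Theorem~\ref{T:RM} and the definition of $\mathbf S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The 1-variable formulas $\sigma\Phi_{\mathcal M}$ and $\tau\Phi_{\mathcal M}$ are computable from $\mathcal M$, and the first of them is positive.

\textbf{Case 1:} $\mathcal M$ halts. By Lemma~\ref{L:derivable}, $\Phi_{\mathcal M}\in\TWJ$. So $\sigma\Phi_{\mathcal M}\in\TWJ$, and $\tau\Phi_{\mathcal M}$ belongs to every logic containing $\TWJ$.

\textbf{Case 2:} $\mathcal M$ does not halt. By Lemma~\ref{L:refutable}, $\Phi_{\mathcal M}$ is refuted on a semilattice frame and on a symmetric frame. By Lemmas~\ref{L:sigma} and~\ref{L:tau}, $\sigma\Phi_{\mathcal M}\notin\mathbf S$ and $\tau\Phi_{\mathcal M}\notin\mathbf{KR}$.

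Thus $\mathcal M$ halts iff $\sigma\Phi_{\mathcal M}\in L$ for $L$ as in claim 1, and iff $\tau\Phi_{\mathcal M}\in L$ for $L$ as in claim 2. Both claims now follow from Theorem~\ref{T:Minsky}. Claim 1 applies to $\mathbf T$, $\mathbf E$ and $\mathbf R$, since by Theorem~\ref{T:RM} their positive formulas lie in $\mathbf R^+\subseteq\mathbf S$.
\end{proof}

\section{Conclusion and further research}

Undecidability in $\mathbf T$, $\mathbf E$ and $\mathbf R$ is already present in the positive formulas of one variable. As these logics are finitely axiomatized, the fragments are $\Sigma^0_1$-complete. For $\mathbf R$ the number of variables is optimal by Slaney's theorem. Disjunction cannot be dropped either, because the $\{\to,\wedge\}$-fragment of $\mathbf R$ is decidable~\cite{U99}. In algebraic terms, Theorem~\ref{T:embed} says that for $\mathbf R^+$, $\mathbf S$, $\mathbf R$ and $\mathbf{KR}$ the Lindenbaum algebra on one generator contains the Lindenbaum algebra on countably many generators.

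Our method leaves two questions. The key formulas rely on the equality $N\to X=X$, which can fail in models of $\mathbf T$ and $\mathbf E$. This does not affect undecidability, but we do not know whether these two logics embed into their own 1-variable fragments by a substitution. We also do not know whether their variable-free fragments with the Ackermann constants are decidable.

\end{document}
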